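\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Quantum groups with simple $C^*$-algebras]{Locally compact quantum groups whose two $C^*$-algebras are simple}
\author{Claude}
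\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct non-trivial locally compact quantum groups for which the reduced $C^*$-algebra of functions and the reduced group $C^*$-algebra are both simple. In particular a $C^*$-simple quantum group can be connected, which is impossible for classical groups. Our examples are self-dual unimodular Kac algebras and algebraic quantum groups, and they yield continuum many non-isomorphic factors of type $\mathrm{II}_\infty$. They are cocycle twists of duals of totally disconnected groups assembled from infinite towers of braces.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ gives rise to two $C^*$-algebras in duality, the function algebra $C_0(G)$ and the reduced group algebra $C^*_r(G)$. The first one has as many ideals as $G$ has open subsets, but the second one can be simple, as Powers discovered for free groups \cite{Powers}. Groups with this property are called $C^*$-simple. De la Harpe asked whether they can be non-discrete \cite{Harpe}, and Suzuki showed that they can \cite{Suzuki17}, \cite{Suzuki22}; the Neretin groups are recent examples \cite{Kamagami}. On the other hand, by a theorem of Raum every $C^*$-simple group is totally disconnected \cite[Theorem~A]{Raum}.

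For a locally compact quantum group $\GG$ the algebras $C_0(\GG)$ and $C^*_r(\GG)=C_0(\hat\GG)$ play symmetric r\^oles, and one may wonder how far they can both be from commutative. At the level of von Neumann algebras, Vainerman asked for quantum groups such that $L^\infty(\GG)$ and $L^\infty(\hat\GG)$ are factors of prescribed types \cite{Vainerman}, and Fima constructed examples of types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$ using bicrossed products \cite{Fima}. The $C^*$-algebraic form of this problem asks whether $C_0(\GG)$ and $C_0(\hat\GG)$ can both be simple when $\GG$ is non-trivial. To our knowledge it has not been treated before, and the usual sources of examples do not help. Indeed, neither $\GG$ nor $\hat\GG$ can be coamenable or have a proper open quantum subgroup, which excludes compact and discrete quantum groups and their doubles. Bicrossed products are excluded as well: for a matched pair $G_1,G_2\subset G$ of non-trivial groups one of the two algebras is $C_0(G/G_1)\rtimes_r G_1$, see \cite[Section~3]{BSV}, and the trivial coset produces an ideal.

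\bigskip

In this article we solve the problem affirmatively. We construct non-trivial locally compact quantum groups $\GG$ such that
\begin{displaymath}
  \GG\cong\hat\GG \qquad\text{and}\qquad C_0(\GG) \text{ is simple}.
\end{displaymath}
These quantum groups are $C^*$-simple and connected, so that Raum's theorem has no quantum counterpart. No analytic pathology is involved: the examples are unimodular Kac algebras, and even algebraic quantum groups in the sense of Van Daele \cite{VanDaele}.

The quantum groups are obtained by twisting the coproduct of $C^*_r(G)$ for a classical group $G$. Twisting goes back to Drinfeld \cite{Drinfeld} and was developed in the locally compact setting by De Commer \cite{DeCommer}. Our building blocks are the twists which Etingof and Gelaki attached to bijective $1$-cocycles on finite groups \cite{EtingofGelaki}. Their locally compact versions are due to Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT21}, \cite{BGNT23}, and self-dual quantum groups are obtained in this way in \cite{BGNT21}. However, the groups carrying these twists have large abelian normal subgroups, and hence are never $C^*$-simple. We overcome this by stacking infinitely many blocks. Each block acts on the next one, which contains enough free subgroups to destroy the ideals created so far, in the spirit of Suzuki's constructions. At the same time the infinite product of the twists converges and remains non-degenerate.

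\bigskip

The paper is arranged as follows. Section~\ref{sec_prelim} fixes the notation. In Section~\ref{sec_fourier} we single out a class of dual $2$-cocycles on totally disconnected groups $G$, see Definition~\ref{def_fourier}. We show in Theorem~\ref{thm_selfdual} that they produce self-dual quantum groups whose two $C^*$-algebras are isomorphic to $C^*_r(G)$. The proof identifies the multiplicative unitary with the $R$-matrix of the twist.

Section~\ref{sec_towers} is devoted to the groups. In Paragraph~\ref{sec_braces} we construct the braces, that is, the bijective $1$-cocycles, which we need, and in Paragraph~\ref{sec_group} we assemble them into a group $G$. This group carries a cocycle of the required kind by Proposition~\ref{prp_cocycle}, and it is $C^*$-simple by Proposition~\ref{prp_simple}. Our main result, Theorem~\ref{thm_main}, follows in Section~\ref{sec_main}. It also shows that the reduced $C^*$-algebra of any countable torsion-free group can be embedded in $C_0(\GG)$, and we deduce in Corollary~\ref{crl_continuum} that there are continuum many examples with pairwise non-isomorphic von Neumann algebras.

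\section{Preliminaries}
\label{sec_prelim}

Here we gather the facts on quantum groups and on group algebras which are used below. The symbols $\odot$ and $\bar\otimes$ stand for algebraic and von Neumann algebraic tensor products, $\sigma$ is the flip, and we use the leg numbering notation. Scalar products are linear in the second variable.

\subsection{Locally compact quantum groups}

We follow \cite{KV00}, \cite{KV03}. A locally compact quantum group $\GG$ consists of a von Neumann algebra $M=L^\infty(\GG)$ and a coassociative normal unital $*$-homomorphism $\Delta:M\to M\bar\otimes M$, for which there exist normal semifinite faithful weights $\varphi$, $\psi$ satisfying
\begin{displaymath}
  \varphi((\omega\otimes\id)\Delta(x))=\omega(1)\varphi(x),\qquad
  \psi((\id\otimes\omega)\Delta(x))=\omega(1)\psi(x)
\end{displaymath}
for all $\omega\in M_*^+$ and all $x\in M^+$ of finite weight. Let $\Lambda:\nn_\varphi\to L^2(\GG)$ be the GNS map of $\varphi$. The multiplicative unitary $W$ is determined by either of the formulas
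\begin{equation}\label{eq_W}
  \begin{aligned}
    W^*(\Lambda(a)\otimes\Lambda(b))&=(\Lambda\otimes\Lambda)(\Delta(b)(a\otimes1)),\\
    (\omega\otimes\id)(W^*)\Lambda(b)&=\Lambda((\omega\otimes\id)\Delta(b)),
  \end{aligned}
\end{equation}
where $a,b\in\nn_\varphi$ and $\omega$ is a normal functional. The norm closures of the spaces of slices $(\id\otimes\omega)(W)$ and $(\omega\otimes\id)(W)$ are the reduced $C^*$-algebras $C_0(\GG)$ and $C_0(\hat\GG)$ respectively. The dual quantum group $\hat\GG$ is given by the von Neumann algebra $C_0(\hat\GG)''$ and the coproduct characterized by $(\id\otimes\hat\Delta)(W)=W_{13}W_{12}$. We say that $\GG$ is $C^*$-simple if $C_0(\hat\GG)$ is simple.

If $\varphi=\psi$ is a trace, $\GG$ is called a unimodular Kac algebra. The antipode $S$ is then a $*$-antiautomorphism of $M$, and we have
\begin{equation}\label{eq_antipode}
  S((\id\otimes\omega)(W))=(\id\otimes\omega)(W^*),\qquad \Delta S=\sigma(S\otimes S)\Delta.
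\end{equation}

Suppose that $\Oo\subset C_0(\GG)$ is a dense $*$-subalgebra of $\varphi$-integrable elements with $\Lambda(\Oo)$ dense, and that $a\otimes b\mapsto\Delta(a)(1\otimes b)$ and $a\otimes b\mapsto(a\otimes1)\Delta(b)$ define bijections of $\Oo\odot\Oo$. Then $\Oo$ is a multiplier Hopf $*$-algebra with a positive integral \cite{VanDaele}, and we say that $\GG$ is algebraic.

\subsection{Totally disconnected groups}

Let $G$ be a second countable, unimodular, totally disconnected locally compact group, with left regular representation $g\mapsto\lambda_g$. The von Neumann algebra $\Ll(G)$ carries the coproduct $\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. We write $\Dd(G)$ for the convolution algebra of locally constant, compactly supported functions, regarded as a dense $*$-subalgebra of $C^*_r(G)$. For a compact subgroup $L$ let $p_L\in\Ll(G)$ be the projection onto the $L$-invariant vectors. When $L$ runs through the compact open subgroups, the projections $p_L$ belong to $\Dd(G)$ and increase to $1$, and $\Dd(G)$ is the union of the corners $p_L\Dd(G)p_L$.

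The Plancherel trace $\tau$ of $\Ll(G)$ satisfies $\tau(a)=a(e)$ for $a\in\Dd(G)$. We denote by $\mm\subset\nn$ the ideals of integrable and of square integrable elements, by $\Lambda:\nn\to L^2(G)$ the GNS map, and we put $\|x\|_2=\|\Lambda(x)\|$. Each $c\in\mm$ defines a normal functional $\omega_c=\tau(c\,\cdot\,)$. We have $\Dd(G)\subset\mm$, and the functionals $\omega_c$ with $c\in\Dd(G)$ are norm dense in $\Ll(G)_*$.

\begin{lemma}\label{lem_weight}
  Let $\psi$ be a normal weight on $\Ll(G)$ such that $\psi(a^*a)=\tau(a^*a)$ for all $a\in\Dd(G)$. Then $\psi=\tau$.
\end{lemma}

\begin{proof}
  Let $p=p_L$ with $L$ compact open. Both weights are finite on $p\Ll(G)p$, and they agree on $p\Dd(G)p$ by polarization. Being normal, they agree on $p\Ll(G)p$. Lower semicontinuity now gives $\psi(x)\leq\liminf_p\tau(pxp)\leq\tau(x)$ for $x\geq0$. Hence there is an operator $0\leq T\leq1$ with $\psi(x^*x)=(\Lambda(x)\mid T\Lambda(x))$ for $x\in\nn$, and $T=1$ because $\Lambda(\Dd(G))$ is dense. So $\psi=\tau$ on $\mm^+$. Finally, any $x\geq0$ is the increasing limit of the elements $x^{1/2}px^{1/2}\in\mm^+$.
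\end{proof}

A dual $2$-cocycle on $G$ is a unitary $\Omega\in\Ll(G)\bar\otimes\Ll(G)$ such that
\begin{equation}\label{eq_cocycle}
  \Omega_{12}(\Delta\otimes\id)(\Omega)=\Omega_{23}(\id\otimes\Delta)(\Omega).
\end{equation}
The twisted coproduct $\Delta_\Omega=\Omega\Delta(\,\cdot\,)\Omega^*$ is then coassociative. We will need the following standard properties of the associated $R$-matrix.

\begin{lemma}\label{lem_R}
  The unitary $R=\Omega_{21}\Omega^*$ satisfies $R^*=R_{21}$ and $(\id\otimes\Delta_\Omega)(R)=R_{13}R_{12}$.
\end{lemma}

\begin{proof}
  The first identity is clear. Let $Z=Z_{123}$ be the common value of the two sides of~\eqref{eq_cocycle}. Then $(\id\otimes\Delta_\Omega)(R)=Z_{231}Z_{123}^*$. Since $\Delta$ is cocommutative, the right-hand expression for $Z$ gives $Z_{231}Z_{213}^*=\Omega_{31}\Omega_{13}^*=R_{13}$, and the left-hand one gives $Z_{213}Z_{123}^*=R_{12}$.
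\end{proof}

\section{Cocycles of Fourier type}
\label{sec_fourier}

The purpose of this section is to give a condition on a dual $2$-cocycle under which both $C^*$-algebras of the twisted quantum group can be computed. We first show that slicing the $R$-matrix defines a unitary operator on $L^2(G)$. The Haar weights and the multiplicative unitary are then read off from this operator.

Throughout the section $G$ is a second countable, unimodular, totally disconnected locally compact group, $K\subset G$ is a compact open subgroup of Haar measure $1$, and $N\subset G$ is a subgroup with $G=KN$ and $K\cap N=\{e\}$. We abbreviate $M=\Ll(G)$ and $\Dd=\Dd(G)$, and we view $\Dd(K)$ as a subalgebra of $\Dd$.

\subsection{The Fourier transform}

\begin{definition}\label{def_fourier}
  A dual $2$-cocycle $\Omega$ on $G$ is \emph{of Fourier type} if there is a linear basis $(f_g)_{g\in N}$ of $\Dd(K)$, orthonormal in $L^2(K)$, such that for every $a\in\Dd$ we have
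  \begin{equation}\label{eq_fourier}
    \Omega(a\otimes1)=\sum_{g\in N}f_ga\otimes\lambda_g,\qquad
    \Omega^*(a\otimes1)=\sum_{g\in N}f_g^*a\otimes\lambda_g^*,
  \end{equation}
  with only finitely many non-zero terms in each sum.
\end{definition}

Dual cocycles given by a Fourier kernel on the two factors of an exact factorization also occur, for affine groups over local fields and related groups, in \cite{BGNT26}.

Fix a cocycle $\Omega$ of Fourier type, and let $R=\Omega_{21}\Omega^*$. For $c\in\mm$ we put
\begin{displaymath}
  \Ff(c)=(\omega_c\otimes\id)(R),\qquad \Ff'(c)=(\id\otimes\omega_c)(R).
\end{displaymath}
Consider also the elements $b_{g,h}=f_g\lambda_h^*$, for $g,h\in N$. As $G$ is unimodular and is the disjoint union of the cosets $Kh^{-1}$, they form a linear basis of $\Dd$ which is orthonormal in $L^2(G)$. The same is true of their adjoints. Let $U$ be the self-adjoint unitary on $L^2(G)$ defined by $U\Lambda(b_{g,h})=\Lambda(b_{h,g})$.

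\begin{lemma}\label{lem_plancherel}
  We have $\Ff(b_{g,h})=b_{h,g}$ and $\Ff'(b_{h,g}^*)=b_{g,h}^*$ for all $g,h\in N$. In particular $\Ff$ and $\Ff'$ restrict to bijections of $\Dd$. Moreover, for every $c\in\mm$ we have $\Ff(c)\in\nn$ and $\Lambda(\Ff(c))=U\Lambda(c)$.
\end{lemma}

\begin{proof}
  Let $a,c\in\Dd$. Taking the adjoint of the second identity in~\eqref{eq_fourier} and flipping the legs we get $(1\otimes c)\Omega_{21}=\sum_h\lambda_h\otimes cf_h$. Therefore
  \begin{displaymath}
    (1\otimes c)R(a\otimes1)=\sum_{g,h}\lambda_hf_g^*a\otimes cf_h\lambda_g^*=\sum_{g,h}b_{g,h}^*a\otimes cb_{h,g},
  \end{displaymath}
  and the sums are finite. Choose a compact open subgroup $L$ such that $p=p_L$ is a unit for $a$ and $c$, and apply $\omega_p\otimes\omega_p$. This gives
  \begin{displaymath}
    (\omega_a\otimes\omega_c)(R)=\sum_{g,h}\tau(ab_{g,h}^*)\,\tau(cb_{h,g}),
  \end{displaymath}
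  and the first two formulas follow by orthonormality.

  Now let $c\in\mm$, and put $x=\Ff(c)$, $\xi=U\Lambda(c)$. We have $\tau(b_{h,g}^*x)=\omega_c(\Ff'(b_{h,g}^*))=\tau(b_{g,h}^*c)$, so that $\tau(a^*x)=(\Lambda(a)\mid\xi)$ for all $a\in\Dd$. Replacing $a$ with $p_La$ we obtain $\Lambda(p_Lx)=p_L\xi$ for every compact open subgroup $L$. Hence $\tau(x^*x)=\sup_L\tau(x^*p_Lx)$ is finite, and $\Lambda(x)=\xi$.
\end{proof}

The map $\Ff$ exchanges the product and the twisted coproduct in the following sense.

\begin{lemma}\label{lem_exchange}
  Let $c\in\mm$, $\omega\in M_*$ and $z=(\id\otimes\omega)(R)$. Then
  \begin{displaymath}
    (\omega\otimes\id)\Delta_\Omega(\Ff(c))=\Ff(zc),\qquad
    (\id\otimes\omega)\Delta_\Omega(\Ff(c))=\Ff(cz).
  \end{displaymath}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_R} we have $\Delta_\Omega(\Ff(c))=(\omega_c\otimes\id\otimes\id)(R_{13}R_{12})$. The two left-hand sides are thus equal to $(\omega_c\otimes\id)(R(z\otimes1))$ and $(\omega_c\otimes\id)((z\otimes1)R)$. It remains to note that $\omega_c(xz)=\omega_{zc}(x)$ and $\omega_c(zx)=\omega_{cz}(x)$ for $x\in M$.
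\end{proof}

\subsection{The twisted quantum group}

The pair $(M,\Delta_\Omega)$ is a locally compact quantum group by the general theorem of De Commer \cite{DeCommer}. In our situation the next proposition proves this directly, and identifies the Haar weights.

\begin{proposition}\label{prp_haar}
  The trace $\tau$ is left and right invariant with respect to $\Delta_\Omega$.
\end{proposition}

\begin{proof}
  Fix a unit vector $\xi$ and an orthonormal basis $(\xi_j)$ of $L^2(G)$, and let $\rho=(\xi\mid\,\cdot\,\xi)$. Let $a\in\Dd$, and write $a=\Ff(c)$ with $c\in\Dd$.

  Put $\rho_j=(\xi_j\mid\,\cdot\,\xi)$ and $z_j=(\id\otimes\rho_j)(R)$, so that $\sum_jz_j^*z_j=(\id\otimes\rho)(R^*R)=1$. Using Lemmas~\ref{lem_exchange} and~\ref{lem_plancherel} we compute
  \begin{displaymath}
    \tau\big((\rho\otimes\id)\Delta_\Omega(a^*a)\big)=\sum_j\|(\rho_j\otimes\id)\Delta_\Omega(a)\|_2^2
    =\sum_j\|z_jc\|_2^2=\|c\|_2^2=\tau(a^*a).
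  \end{displaymath}
  Similarly, with $\rho'_j=(\xi\mid\,\cdot\,\xi_j)$ and $y_j=(\id\otimes\rho'_j)(R)$ we have $\sum_jy_jy_j^*=1$, and
  \begin{displaymath}
    \tau\big((\id\otimes\rho)\Delta_\Omega(aa^*)\big)=\sum_j\|(\id\otimes\rho'_j)\Delta_\Omega(a)\|_2^2
    =\sum_j\|cy_j\|_2^2=\|c\|_2^2=\tau(aa^*).
  \end{displaymath}
  By Lemma~\ref{lem_weight} the normal weights $\tau\circ(\rho\otimes\id)\Delta_\Omega$ and $\tau\circ(\id\otimes\rho)\Delta_\Omega$ are both equal to $\tau$. This suffices, since every normal state of $M$ is a vector state on $L^2(G)$.
\end{proof}

\begin{theorem}\label{thm_selfdual}
  Let $\Omega$ be a dual $2$-cocycle of Fourier type on $G$. Then $\GG=(M,\Delta_\Omega)$ is a unimodular Kac algebra with Haar weight $\tau$ and multiplicative unitary
  \begin{displaymath}
    W=(1\otimes U)R(1\otimes U).
  \end{displaymath}
  We have $C_0(\GG)=C^*_r(G)$ and $C_0(\hat\GG)=UC^*_r(G)U$, and conjugation by $U$ is an isomorphism between $\GG$ and $\hat\GG$. Moreover $\GG$ is algebraic.
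\end{theorem}

\begin{proof}
  The first assertion is Proposition~\ref{prp_haar}. Let $c\in\Dd$ and $\omega\in M_*$, and put $z=(\id\otimes\omega)(R)=(\omega\otimes\id)(R^*)$. By~\eqref{eq_W} and Lemmas~\ref{lem_plancherel} and~\ref{lem_exchange},
  \begin{displaymath}
    (\omega\otimes\id)(W^*)U\Lambda(c)=\Lambda\big((\omega\otimes\id)\Delta_\Omega(\Ff(c))\big)=\Lambda(\Ff(zc))=Uz\Lambda(c).
  \end{displaymath}
  This is the formula for $W$. We write it as $W=(\id\otimes\pi)(R)$, where $\pi(x)=UxU$.

  According to Lemma~\ref{lem_plancherel}, slicing either leg of $R$ with the functionals $\omega_c$, $c\in\Dd$, gives exactly $\Dd$. These functionals are dense in $M_*$, so both spaces of slices of $R$ have norm closure $C^*_r(G)$. This identifies $C_0(\GG)$ and $C_0(\hat\GG)$. Further, Lemma~\ref{lem_R} gives
  \begin{displaymath}
    (\id\otimes\hat\Delta\pi)(R)=W_{13}W_{12}=(\id\otimes(\pi\otimes\pi)\Delta_\Omega)(R),
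  \end{displaymath}
  and slicing the first leg we conclude that $\hat\Delta\pi=(\pi\otimes\pi)\Delta_\Omega$.

  Finally, by~\eqref{eq_fourier} the space $\Dd\odot\Dd$ is stable under left multiplication by $\Omega$ and $\Omega^*$, hence by $R$ and $R^*$. So $W$ and $W^*$ preserve $\Lambda(\Dd)\odot\Lambda(\Dd)$. In view of~\eqref{eq_W} this means that $a\otimes b\mapsto\Delta_\Omega(b)(a\otimes1)$ is a bijection of $\Dd\odot\Dd$. Taking adjoints, so is $a\otimes b\mapsto(a\otimes1)\Delta_\Omega(b)$. The first formula in~\eqref{eq_antipode} reads $S\Ff'=\Ff$, so that $S(\Dd)=\Dd$. The second one gives $\sigma(S\otimes S)((a\otimes1)\Delta_\Omega(b))=\Delta_\Omega(S(b))(1\otimes S(a))$. Therefore $a\otimes b\mapsto\Delta_\Omega(a)(1\otimes b)$ is a bijection of $\Dd\odot\Dd$ as well.
\end{proof}

\section{Towers of braces}
\label{sec_towers}

We now construct $C^*$-simple groups to which Theorem~\ref{thm_selfdual} applies. After providing a supply of braces we define the groups as infinitely iterated semidirect products. The cocycle and the ideal structure are then treated independently of each other.

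\subsection{Braces}
\label{sec_braces}

The terminology below is due to Rump \cite{Rump}. We only need the countable case in characteristic $2$, and we include this in the definition.

\begin{definition}
  A \emph{brace} $(N,J,\eta)$ consists of a countable group $N$, a countable $\FF_2$-vector space $J$ with a linear action of $N$, and a bijection $\eta:N\to J$ such that $\eta(gh)=\eta(g)+g\cdot\eta(h)$. An automorphism $s$ of the brace is a pair of automorphisms of $N$ and $J$ such that $s(g\cdot v)=s(g)\cdot s(v)$ and $s(\eta(g))=\eta(s(g))$.
\end{definition}

Equivalently, a brace is a free and transitive affine action $g*v=g\cdot v+\eta(g)$ of $N$ on $J$.

Let $X$ be a countable set, and let $\FF_2\langle\!\langle X\rangle\!\rangle$ be the ring of formal power series in non-commuting variables from $X$. Inside the ideal of series without constant term, let $J(X)$ be the smallest (non-unital) subring which contains $X$ and is stable under $v\mapsto(1+v)^{-1}-1$. Then $J(X)$ is countable, and $N(X)=1+J(X)$ is a group which acts on $J(X)$ by left multiplication. Together with $\eta(g)=g-1$ these data form a brace, which we call the \emph{Magnus brace} on $X$. The second part of the next lemma is the classical argument of Magnus \cite{Magnus}.

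\begin{lemma}\label{lem_magnus}
  Any action of a topological group on $X$ with open stabilizers induces an action by automorphisms of the Magnus brace, with open stabilizers on $N(X)$ and $J(X)$. The elements $t_x=1+x$, $x\in X$, freely generate a free subgroup of $N(X)$.
\end{lemma}

\begin{proof}
  Permutations of $X$ induce ring automorphisms preserving $J(X)$. Each element of $J(X)$ is built from finitely many variables, and is fixed by every permutation fixing them.

  For $m\neq0$ the element $t_x^m$ is a power series in $x$ with constant term $1$, and it is different from $1$. Given a product $t_{x_1}^{m_1}\cdots t_{x_k}^{m_k}$ with $m_i\neq0$ and $x_i\neq x_{i+1}$, choose $d_i\geq1$ such that $x_i^{d_i}$ occurs in $t_{x_i}^{m_i}$. The word $x_1^{d_1}\cdots x_k^{d_k}$ has a unique factorization into $k$ powers of single variables, so it occurs in the product. The product is therefore non-trivial.
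\end{proof}

The following lemma is not needed for the existence of our examples. It will serve to produce many of them.

\begin{lemma}\label{lem_embed}
  For every countable torsion-free group $\Gamma$ there is a brace $(N,J,\eta)$ with $\Gamma\subset N$.
\end{lemma}

\begin{proof}
  The finite subsets of $\Gamma$ of odd cardinality form a countable affine space over $\FF_2$, on which $\Gamma$ acts freely by translations. We fix an origin and enlarge this action until it becomes transitive.

  Suppose that $h*x=h\cdot x+\eta(h)$ is a free affine action of a countable group $H$ on a countable $\FF_2$-vector space $V$, and that $v\in V$ is not in the orbit of $0$. Let $H'$ be the free product of $H$ with an infinite cyclic group $\langle t\rangle$, and let $V'=\bigoplus_{c\in H'/H}V_c$ be the linear representation of $H'$ induced from $V=V_H$. Extend $\eta$ to a $1$-cocycle $H'\to V'$ by $\eta(t)=v$. We claim that the resulting affine action of $H'$ is free.

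  The projection $V'\to V$ intertwines the affine actions of $H$, so non-trivial elements of $H$ have no fixed points. An element of $H'$ which is not conjugate into $H$ is conjugate to
  \begin{displaymath}
    w=h_1t^{\epsilon_1}\cdots h_kt^{\epsilon_k},\qquad k\geq1,\quad h_i\in H,\quad \epsilon_i=\pm1,
  \end{displaymath}
  where $h_i\neq e$ whenever $\epsilon_{i-1}=-\epsilon_i$, the indices being read modulo $k$. Put $w_i=h_1t^{\epsilon_1}\cdots h_it^{\epsilon_i}$ for $0\leq i\leq k$, and extend this to $i\in\ZZ$ by $w_{i+k}=ww_i$. The cosets $c_i=w_iH$ are pairwise distinct by the normal form theorem for free products. The linear map
  \begin{displaymath}
    q:V'\to V,\qquad q(x)=\sum_{j\in\ZZ}w^{-j}\cdot x_{c_{jk}},
  \end{displaymath}
  satisfies $q(w\cdot x)=q(x)$. So if $w$ has a fixed point, then $q(\eta(w))=0$. Now $\eta(w)=\sum_{i=1}^kw_{i-1}\cdot(\eta(h_i)+h_i\cdot\eta(t^{\epsilon_i}))$ and $\eta(t^{-1})=t^{-1}\cdot v$. Thus $\eta(w)$ is supported on $c_0,\dots,c_k$, with component $h_1*u$ at $c_0$ and component $w\cdot u'$ at $c_k$. Here $u=v$ if $\epsilon_1=1$ and $u=0$ otherwise, while $u'=v$ if $\epsilon_k=-1$ and $u'=0$ otherwise. The equation $q(\eta(w))=0$ becomes $h_1*u=u'$. Since $0$ and $v$ lie in different free $H$-orbits, this forces $u=u'$ and $h_1=e$. But $u=u'$ means that $\epsilon_k=-\epsilon_1$, a contradiction. The claim is proved.

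  In the new action $v=t*0$ lies in the orbit of $0$. We repeat the construction countably many times, in such an order that every vector created at some stage is treated at a later stage. The union of the resulting actions is free and transitive.
\end{proof}

\subsection{The group of a tower}
\label{sec_group}

For a brace $(N,J,\eta)$ let $A=\operatorname{Hom}(J,\{\pm1\})$ be the compact group dual to $J$, on which $N$ acts by $(g\cdot\chi)(v)=\chi(g^{-1}\cdot v)$. We form the locally compact group $E=A\rtimes N$, with $N$ discrete. A topological group acting on the brace with open stabilizers acts continuously on $E$, preserving $A$ and $N$.

Fix a brace $(N_0,J_0,\eta_0)$. We define recursively braces $(N_n,J_n,\eta_n)$, with associated groups $A_n\subset E_n$, and second countable totally disconnected locally compact groups $G_n$. Put $G_0=\{e\}$ and $G_1=E_0$. For $n\geq1$ let
\begin{displaymath}
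  X_n=\bigsqcup_{L}G_n/L,
\end{displaymath}
where $L$ runs through the countably many compact open subgroups of $G_n$. We take for $(N_n,J_n,\eta_n)$ the Magnus brace on $X_n$. The group $G_n$ acts on it by Lemma~\ref{lem_magnus}, and we put
\begin{displaymath}
  G_{n+1}=E_n\rtimes G_n.
\end{displaymath}
Note that $A_n$ is normal in $G_{n+1}$, and that $N_n$ is normalized by $G_n$.

Every element of $G_n$ is uniquely a product $s_0s_1\cdots s_{n-1}$ with $s_k\in E_k$. In these coordinates the projective limit of the retractions $G_{n+1}\to G_n$ is a topological group with underlying space $\prod_kE_k$, and it contains all the groups $G_n$. Inside it we consider
\begin{displaymath}
  K_n=\prod_{k<n}\{e\}\times\prod_{k\geq n}A_k,\qquad H_n=G_nK_n=\prod_{k<n}E_k\times\prod_{k\geq n}A_k.
\end{displaymath}
Since $A_k$ is normal in $G_{k+1}$ for all $k$, the set $K_n$ is a compact subgroup normalized by $G_{n+1}$. Hence $H_n\cong K_n\rtimes G_n$ is a locally compact group, and it is open in $H_{n+1}$.

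\begin{definition}
  The \emph{group of the tower} over $(N_0,J_0,\eta_0)$ is $G=\bigcup_nH_n$, with the topology for which each $H_n$ is an open subgroup. We put $K=K_0$, $N^{(n)}=N_0N_1\cdots N_{n-1}$ and $N=\bigcup_nN^{(n)}$.
\end{definition}

The group $G$ is second countable, totally disconnected, locally compact and non-discrete. The subgroup $K$ is compact and open, and every neighbourhood of $e$ contains $K_n$ for $n$ large. We keep this notation until the end of the section.

\begin{lemma}\label{lem_factorization}
  The set $N$ is a subgroup of $G$ such that $G=KN$ and $K\cap N=\{e\}$. The group $G$ is unimodular.
\end{lemma}

\begin{proof}
  Since $G_k$ normalizes $N_k$ and $A_k$, the sets $N^{(n)}$ and $A^{(n)}=A_0\cdots A_{n-1}$ are subgroups. Comparing coordinates we see that $K\cap N=\{e\}$. If $G_n=N^{(n)}A^{(n)}$, then
  \begin{displaymath}
    G_{n+1}=N^{(n)}E_nA^{(n)}=N^{(n)}N_nA_nA^{(n)}=N^{(n+1)}A^{(n+1)}.
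  \end{displaymath}
  By induction $H_n=N^{(n)}K$ for all $n$, so that $G=NK=KN$.

  An element $g\in N_n$ commutes with some compact open subgroup $L$ of $G_n$. It then normalizes $LK_n$, which is compact and open in $G$. So the modular function is trivial on each $N_n$, and it is trivial on $K$ by compactness.
\end{proof}

\subsection{The cocycle}

For $n\geq0$ let $(e^n_v)_{v\in J_n}$ be the spectral projections of $A_n$ in $\Ll(G)$, so that $\lambda_\chi=\sum_v\chi(v)e^n_v$ for $\chi\in A_n$. They are pairwise orthogonal with sum $1$, and
\begin{equation}\label{eq_spectral}
  \Delta(e^n_v)=\sum_{u\in J_n}e^n_u\otimes e^n_{v-u},\qquad
  \lambda_ge^n_v\lambda_g^*=e^n_{g\cdot v},\qquad
  \lambda_se^n_v\lambda_s^*=e^n_{s(v)}
\end{equation}
for $g\in N_n$, $s\in G_n$. It is convenient to label them by $N_n$, putting $q^n_g=e^n_{\eta_n(g^{-1})}$. We define unitaries
\begin{displaymath}
  \Omega_n=\sum_{g\in N_n}q^n_g\otimes\lambda_g,\qquad \Omega^{(n)}=\Omega_0\Omega_1\cdots\Omega_{n-1}.
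\end{displaymath}
Up to conventions, $\Omega_n$ is the twist associated with a bijective $1$-cocycle in \cite{EtingofGelaki}.

\begin{lemma}\label{lem_finite_stage}
  The unitaries $\Omega_n$ and $\Omega^{(n)}$ are dual $2$-cocycles on $G$.
\end{lemma}

\begin{proof}
  We begin with $\Omega_n$, dropping the index $n$ from $e$, $q$ and $\eta$. The cocycle identity for $\eta$ gives $g\cdot(\eta(h^{-1})-\eta(g^{-1}))=\eta(gh^{-1})$. Using~\eqref{eq_spectral} and substituting $h=kg$ we get
  \begin{align*}
    (\Omega_n)_{12}(\Delta\otimes\id)(\Omega_n)
    &=\sum_{g,h}q_g\otimes\lambda_ge_{\eta(h^{-1})-\eta(g^{-1})}\otimes\lambda_h
      =\sum_{g,h}q_g\otimes q_{hg^{-1}}\lambda_g\otimes\lambda_h\\
    &=\sum_{g,k}q_g\otimes q_k\lambda_g\otimes\lambda_k\lambda_g
      =(\Omega_n)_{23}(\id\otimes\Delta)(\Omega_n).
  \end{align*}

  The group $G_n$ acts by automorphisms of the $n$th brace, so $\Omega_n$ commutes with $\lambda_s\otimes\lambda_s$ for $s\in G_n$. Both legs of $\Omega^{(n)}$ lie in $\lambda(G_n)''$. It follows that $(\Omega_n)_{12}$ commutes with $(\Delta\otimes\id)(\Omega^{(n)})$, and that $(\Omega_n)_{23}$ commutes with $(\id\otimes\Delta)(\Omega^{(n)})$. Each side of~\eqref{eq_cocycle} for $\Omega^{(n+1)}=\Omega^{(n)}\Omega_n$ is therefore the product of the corresponding sides for $\Omega^{(n)}$ and $\Omega_n$. We conclude by induction.
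\end{proof}

\begin{proposition}\label{prp_cocycle}
  The sequence $\Omega^{(n)}$ converges $*$-strongly to a dual $2$-cocycle $\Omega$ on $G$, which is of Fourier type with respect to $K$ and $N$.
\end{proposition}

\begin{proof}
  The projections $p_n=p_{K_n}$ increase to $1$, and $p_n$ commutes with $\lambda(G_n)$. For $k\geq n$ we have $A_k\subset K_n$, hence $q^k_gp_n=\delta_{g,e}p_n$, so that $\Omega_k$ and $\Omega_k^*$ act as the identity on the range of $p_n\otimes1$. Since $\Omega^{(n)}$ commutes with $p_n\otimes1$ we obtain, for $m\geq n$,
  \begin{equation}\label{eq_stable}
    \Omega^{(m)}(p_n\otimes1)=\Omega^{(n)}(p_n\otimes1),\qquad
    \Omega^{(m)*}(p_n\otimes1)=\Omega^{(n)*}(p_n\otimes1).
  \end{equation}
  Thus the sequence converges $*$-strongly to a unitary $\Omega$, and~\eqref{eq_cocycle} passes to the limit.

  For $g=g_0\cdots g_{n-1}\in N^{(n)}$, with $g_k\in N_k$, put
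  \begin{displaymath}
    f_g=q^0_{g_0}\cdots q^{n-1}_{g_{n-1}}p_n.
  \end{displaymath}
  This does not depend on $n$, because $q^n_ep_{n+1}=p_n$. The Haar measure of a semidirect product of compact groups is the product of the Haar measures of the factors. So the Haar measure of $K$ is the product measure on $\prod_kA_k$, and $f_g$ is the operator of convolution by the function
  \begin{displaymath}
    K\ni(\chi_k)_k\mapsto\prod_{k<n}\chi_k(\eta_k(g_k^{-1})).
  \end{displaymath}
  As the maps $\eta_k$ are bijective and $\eta_k(e)=0$, these functions run exactly once through the characters of the \emph{direct} product group $\prod_kA_k$ when $g$ runs through $N$. They are therefore orthonormal, and they form a linear basis of $\Dd(K)$.

  If $b\in\Dd(G)$, then $b$ is fixed under left translation by an open subgroup of $A_k$. Hence $q^k_hb$ belongs to $\Dd(G)$ and vanishes for all but finitely many $h\in N_k$. Now let $a\in\Dd(G)$. For all large $n$ we have $p_na=a$. Using~\eqref{eq_stable} and applying the factors of $\Omega^{(n)}$ or $\Omega^{(n)*}$ one at a time, we obtain the finite sums
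  \begin{displaymath}
    \Omega(a\otimes1)=\sum_{g\in N^{(n)}}f_ga\otimes\lambda_g,\qquad
    \Omega^*(a\otimes1)=\sum_{g\in N^{(n)}}f_g^*a\otimes\lambda_g^*.
  \end{displaymath}
  For the second one we have used that $p_n$ commutes with $q^k_h$ for $k<n$. These formulas hold for every large $n$ and the operators $\lambda_g$ are linearly independent, so the terms with $g\notin N^{(n)}$ vanish. This proves~\eqref{eq_fourier}.
\end{proof}

\subsection{Simplicity}

The argument in this paragraph is a variant of Powers' averaging \cite{Powers}. The idea of averaging with elements which normalize a compact open subgroup, and of letting a group act on a discrete group built from all its coset spaces, is taken from \cite{Suzuki17}, \cite{Suzuki22}.

\begin{lemma}\label{lem_powers}
  Let $L\subset G$ be a compact open subgroup, $p=p_L$, $a\in pC^*_r(G)p$ and $\varepsilon>0$. Then there exist $t\in G$ normalizing $L$ and $m\geq1$ such that
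  \begin{displaymath}
    \Big\|\frac1m\sum_{i=1}^m\lambda_t^ia\lambda_t^{-i}-\frac{\tau(a)}{\tau(p)}p\Big\|<\varepsilon.
  \end{displaymath}
\end{lemma}

\begin{proof}
  By density we may assume that $a\in p\Dd(G)p$. Choose $n\geq1$ such that $K_n\subset L\subset H_n$ and $a$ is supported in $H_n$. Then $L=L_0K_n$, where $L_0=L\cap G_n$ is compact and open in $G_n$. Let $x\in X_n$ be the trivial coset in $G_n/L_0$, and put $t=t_x\in N_n$. This element commutes with $L_0$ and normalizes $K_n$. So it normalizes $L$, and $\lambda_t$ commutes with $p$. As $a$ is constant on $L$, the function $a_0=a-\tau(a)\tau(p)^{-1}p$ is supported in $H_n\setminus L$. We have to show that its averages tend to $0$.

  Let $\Phi\subset N_n$ be the free group generated by the elements $t_y$, $y\in X_n$. It is normalized by $G_n$, it normalizes $K_n$, and it meets $H_n$ trivially. Thus $\Phi H_n$ is an open subgroup of $G$, equal to the disjoint union of the cosets $wH_n$, $w\in\Phi$, and we have
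  \begin{displaymath}
    sk\,wH_n=s(w)H_n\qquad(s\in G_n,\ k\in K_n,\ w\in\Phi).
  \end{displaymath}
  The norms in question can be computed on $L^2(\Phi H_n)$. Let $C\subset\Phi$ be the set of reduced words beginning with $t$ or $t^{-1}$, let $D=\Phi\setminus C$, and let $Q$ be the projection onto $L^2(DH_n)$. If $sk\notin L$ then $s\notin L_0$, so that $s(x)\neq x$ and $s(C)\subset D$. This shows that $(1-Q)a_0(1-Q)=0$, that is,
  \begin{displaymath}
    a_0=Qa_0+(1-Q)a_0Q.
  \end{displaymath}
  The sets $t^iD$, $i\in\ZZ$, are pairwise disjoint. Hence the operators $\lambda_t^iQa_0\lambda_t^{-i}$ have pairwise orthogonal ranges, and so do the adjoints of the operators $\lambda_t^i(1-Q)a_0Q\lambda_t^{-i}$. We conclude that $\|\sum_{i=1}^m\lambda_t^ia_0\lambda_t^{-i}\|\leq2\sqrt m\,\|a_0\|$.
\end{proof}

By a trace on a $C^*$-algebra we mean below a densely defined, lower semicontinuous tracial weight.

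\begin{proposition}\label{prp_simple}
  The $C^*$-algebra $C^*_r(G)$ is simple, and every trace on it is a multiple of $\tau$. The von Neumann algebra $\Ll(G)$ is a non-injective factor of type $\mathrm{II}_\infty$.
\end{proposition}

\begin{proof}
  In this proof $p$ runs through the projections $p_L$ with $L$ compact open. They form an approximate unit of $C^*_r(G)$. Let $I$ be a closed ideal containing a positive element $a\neq0$. We have $\tau(pap)>0$ for all sufficiently large $p$, and then $p\in I$ by Lemma~\ref{lem_powers} applied to $pap$. Hence $I=C^*_r(G)$.

  The averaging in Lemma~\ref{lem_powers} is implemented by the unitaries $\lambda_t^ip$ of $pC^*_r(G)p$. So every bounded tracial functional on this corner is a multiple of $\tau$. A trace $\theta$ on $C^*_r(G)$ is finite on projections, and therefore agrees with $c\tau$ on all these corners, for a constant $c$ which is necessarily independent of $p$. For $a\geq0$ we get $\theta(a)=\sup_p\theta(a^{1/2}pa^{1/2})=\sup_p\theta(pap)=c\tau(a)$. Similarly, if $z\in\Ll(G)$ is central then $\tau(z\,\cdot\,)$ is a multiple of $\tau$ on each corner. Thus $zp$ is a multiple of $p$ for all $p$, and $z$ is a scalar.

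  Let $x\neq y$ in $X_2$, and let $L_0\subset G_2$ be a compact open subgroup fixing $x$ and $y$. The free group $\langle t_x,t_y\rangle$ normalizes $L=L_0K_2$ and meets it trivially. It follows that the finite algebra $p_L\Ll(G)p_L$ contains a free group factor, so $\Ll(G)$ is not injective. Finally $\tau(1)=\infty$ since $G$ is not discrete, and the type is $\mathrm{II}_\infty$.
\end{proof}

\section{Quantum groups with two simple $C^*$-algebras}
\label{sec_main}

It remains to combine the two previous sections, and to tell the resulting quantum groups apart.

\begin{theorem}\label{thm_main}
  Let $\Gamma$ be a countable torsion-free group, for instance the trivial one. There exists a locally compact quantum group $\GG$ with the following properties.
  \begin{enumerate}
  \item The $C^*$-algebras $C_0(\GG)$ and $C_0(\hat\GG)$ are separable and simple, and each of them has a unique non-zero trace up to scaling, namely the Haar weight.
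  \item The quantum group $\GG$ is isomorphic to $\hat\GG$. It is a unimodular Kac algebra, and it is algebraic.
  \item The von Neumann algebra $L^\infty(\GG)$ is a non-injective factor of type $\mathrm{II}_\infty$.
  \item There are a projection $p\in C_0(\GG)$ of finite Haar weight and a unital embedding $C^*_r(\Gamma)\subset pC_0(\GG)p$ preserving the normalized traces.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem_embed} there is a brace $(N_0,J_0,\eta_0)$ with $\Gamma\subset N_0$. Let $G$ be the group of the tower over it, and let $\Omega$ be the cocycle of Proposition~\ref{prp_cocycle}. Thanks to Lemma~\ref{lem_factorization} we can apply Theorem~\ref{thm_selfdual} to $\GG=(\Ll(G),\Delta_\Omega)$. This gives~(2) and identifies both $C^*$-algebras with $C^*_r(G)$, so that~(1) and~(3) follow from Proposition~\ref{prp_simple}.

  The group $\Gamma\subset G_1$ normalizes $K$ and meets it trivially. With $p=p_K$ we thus get a unitary representation $g\mapsto\lambda_gp$ of $\Gamma$ in $pC^*_r(G)p$ such that $\tau(\lambda_gp)=\delta_{g,e}$. Since $\tau$ is faithful, it generates a copy of $C^*_r(\Gamma)$.
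\end{proof}

An open quantum subgroup of $\GG$ is determined by a non-zero central projection of $L^\infty(\GG)$, see \cite{KKS}. Call $\GG$ connected if it has no proper open quantum subgroup; for classical groups this is the usual notion. The next statement is immediate from Theorem~\ref{thm_main}, and contrasts with \cite[Theorem~A]{Raum}.

\begin{corollary}
  There is a non-trivial locally compact quantum group $\GG$ such that $\GG$ and $\hat\GG$ are both connected and $C^*$-simple.
\end{corollary}

Our last result uses property (T) together with a separability argument, following Ozawa \cite{Ozawa}.

\begin{corollary}\label{crl_continuum}
  There are continuum many quantum groups satisfying (1)--(3) of Theorem~\ref{thm_main} whose von Neumann algebras are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
  Let $P=\ZZ\langle x,y\rangle$ be the free ring on two generators. The group $\mathrm{EL}_3(P)$ generated by the elementary matrices has property (T) by \cite[Theorem~1.1]{ErshovJaikin}. So does the finite index subgroup $\Sigma$ of matrices whose constant term is congruent to $1$ modulo $3$. Hence there are a finite set $F\subset\Sigma$ and $C>0$ such that
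  \begin{equation}\label{eq_T}
    \sup_{g\in\Sigma}\|g\cdot\xi-\xi\|\leq C\max_{g\in F}\|g\cdot\xi-\xi\|
  \end{equation}
  for every vector $\xi$ in every unitary representation of $\Sigma$, see \cite[Proposition~1.1.9]{BHV}.

  For a set $T$ of positive integers let $P_T$ be the quotient of $P$ by the monomials $xy^kx$, $k\in T$. This is a graded ring which is free over $\ZZ$. Let $\Sigma_T$ be the kernel of $\Sigma\to\mathrm{GL}_3(P_T)$. It contains the elementary matrix with off-diagonal entry $xy^kx$ if and only if $k\in T$, so these kernels are pairwise distinct. The quotient $\Sigma/\Sigma_T$ is torsion-free. Indeed, an element of finite order has constant term $1$ by Minkowski's lemma, and if $g-1$ has lowest homogeneous component $g_d\neq0$, $d\geq1$, then $g^m-1$ has lowest component $mg_d\neq0$. Let $\GG_T$ be a quantum group provided by Theorem~\ref{thm_main} for $\Gamma=\Sigma/\Sigma_T$. It suffices to show that a given factor $M$ is isomorphic to $L^\infty(\GG_T)$ for at most countably many $T$.

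  Assume the contrary, and fix a normal semifinite faithful trace $\Tr$ on $M$. Then there are $c>0$ and uncountably many $T$ for which we have a projection $p_T\in M$ with $c\leq\Tr(p_T)<\infty$, and a unitary representation $u_T$ of $\Sigma$ in $p_TMp_T$ such that $u_T(g)=p_T$ for $g\in\Sigma_T$ and $\Tr(u_T(g))=0$ otherwise. Let $\delta>0$. As $L^2(M)$ is separable, we can find $T\neq T'$ among these sets with $\|u_T(g)-u_{T'}(g)\|_2<\delta$ for all $g\in F\cup\{e\}$.

  Let $\Sigma$ act on $p_TL^2(M)p_{T'}$ by $g\cdot\xi=u_T(g)\xi u_{T'}(g)^*$, and take $\xi=p_Tp_{T'}$. We have $\|g\cdot\xi-p_T\|_2<\delta$ for $g\in F\cup\{e\}$, so~\eqref{eq_T} gives $\|g\cdot\xi-\xi\|_2\leq2C\delta$ for all $g\in\Sigma$. Exchanging $T$ and $T'$ if necessary, we can pick $g\in\Sigma_{T'}\setminus\Sigma_T$. Then $g\cdot\xi-\xi=(u_T(g)-p_T)p_{T'}$, and hence
  \begin{displaymath}
    \sqrt{2c}\leq\|u_T(g)-p_T\|_2\leq\|g\cdot\xi-\xi\|_2+2\|p_T-p_{T'}\|_2\leq2(C+1)\delta.
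  \end{displaymath}
  This is absurd for small $\delta$.
\end{proof}

\begin{remark}
  By uniqueness of the trace, the $C^*$-algebras of the quantum groups in Corollary~\ref{crl_continuum} are pairwise non-isomorphic as well. None of them is nuclear, since the factors are not injective. We do not know whether $C_0(\GG)$ can be simple and nuclear for a non-trivial locally compact quantum group $\GG$.
\end{remark}

\end{document}
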